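# Noise-Independent Principle of Pattern Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonequilibrium system prepared on the boundary between basins of attraction can develop different patterns. Their probability distribution is derived here from the evolution equations perturbed by a vanishing noise. The motion on the boundary may be chaotic and nonuniformly hyperbolic, and the phase space may be infinite-dimensional. It is assumed that the largest Lyapunov exponent is positive and simple, or more generally conformal, and that almost all of the fastest departing solutions reach a pattern. The exponent then splits into *partial expansions*, one for each pattern. The probability of a pattern, averaged over the logarithm of the noise amplitude, is proved to equal its share of the exponent, for every unbiased noise. The averaging can be omitted for mixing ensembles of initial states, but in general not for a single state. The resulting *maximum of partial expansion* replaces the minimum of local contraction, which is shown to fail. The principle is illustrated by laser modes, chaotic saddles, and Julia sets.

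## 1 Introduction

Nonlinear evolution equations often possess many stable solutions that describe different patterns [1]. If a system is prepared in an unstable state from which several of them can be reached, repetitions of one experiment give different outcomes. The problem of pattern selection is to find their probabilities from the equations.

In equilibrium, competing states are weighted by their free energies. By analogy, Yukalov [2] proposed to give a nonequilibrium pattern $\beta$ the weight

$$p(\beta,t)\propto\exp\Big\{-\int_0^t K(\beta,t')\,dt'\Big\},\qquad K={\rm Tr}\,\hat J,\tag{1}$$

where $\hat J$ is the Jacobian matrix along the corresponding solution. The preferred pattern would thus minimize the local contraction, which is the time average of $K$. This rule is meant to apply, in particular, to initial states on a basin boundary (case D of Ref. [2]). It was later obtained from an information functional [3], but not from the dynamics.

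The probabilities acquire a definite meaning when a noise of amplitude $\varepsilon\to0$ is added. For an unstable equilibrium, Kifer [4] proved that the system departs along the most unstable manifold. Bakhtin [5] found the limiting law of the exit point and time for a simple leading eigenvalue, and extended the analysis to heteroclinic networks [6]. The noise acts there as a random initial condition, an idea familiar from Refs. [7,8]. For escape through an unstable cycle, the exit law is periodic in $\ln\varepsilon$ [9,10].

Basin boundaries, however, often carry chaotic motion. The capture probabilities near such boundaries have been studied numerically and by scaling arguments [11,12]. To my knowledge, no general law for them has been established. The closest geometric results are those of Bedford, Fisher, and Urbański [13,14] on logarithmically averaged densities and scenery flows of uniformly expanding conformal repellers. The logarithmic average and the flow of scales used below are borrowed from their work.

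This paper has three aims: (i) to derive a pattern distribution that is valid for chaotic as well as regular boundary motion and contains no characteristic of the noise; (ii) to establish in what sense the actual probabilities converge to it; (iii) to verify the assumptions in several cases and to compare the result with rule (1).

## 2 Pattern Distribution

Let the evolution over a unit of time be a map $f$ of a separable real Hilbert space $\mathcal H$, with Lipschitz constant $L$. Let $X=f(X)$ be a compact set, which carries the boundary motion. We assume that $Df$ exists and is locally $\alpha$-Hölder, $0<\alpha\le1$, on an open set $O\supset X$, and that $Df(x)$ is a compact operator for $x\in X$. This is the usual setting for dissipative ordinary and parabolic equations, after a cutoff outside an absorbing ball. Maps of compact manifolds are included by embedding the manifold, composing with the nearest-point projection, and taking a Lipschitz extension.

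Patterns are described by an open trapping region $U$, with $d_0={\rm dist}(f(U),\mathcal H\setminus U)>0$, and by a Lipschitz label $b:U\to\mathcal B$ such that $b\circ f=b$. Here $\mathcal B$ is a compact metric space. It is a finite set when $U$ consists of separated neighbourhoods of finitely many attractors.

*Multipliers.* Let $\Omega$ be the set of orbits $\omega=(x_n)_{n\in\mathbb Z}$ in $X$, let $\theta$ be the time shift, and let $\mu$ be any ergodic invariant probability measure on $\Omega$. The multiplier matrix is $\hat M_{n,k}=Df(x_{n-1})\cdots Df(x_k)$. Suppose that its largest Lyapunov exponent $\lambda$ is positive.

The multiplicative ergodic theorem [15] gives, for almost every $\omega$, a measurable equivariant splitting $\mathcal H=E(\omega)\oplus F(\omega)$ into closed subspaces, with $m=\dim E<\infty$. Nonzero vectors of $E$ grow at the rate $\lambda$. Vectors of $F$ grow at rates below some $\lambda'\in(0,\lambda)$.

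We call $\lambda$ *conformal* if there are measurable linear isomorphisms $V(\omega):\mathbb R^m\to E(\omega)$ such that

$$Df(x_0)V(\omega)=V(\theta\omega)A(\omega),\qquad A=MR,\tag{2}$$

with a number $M(\omega)>0$ and an orthogonal matrix $R(\omega)$. *A simple exponent, $m=1$, is always conformal.* We assume (2) throughout this section. Define $A_n=M_nR_n$ for all integers $n$ by $A_0=1$ and $A_{n+1}=A(\theta^n\omega)A_n$. Let $\ell(\omega)$ be the projection onto $E$ along $F$, followed by $V^{-1}$. The values of $V$ and $\ell$ at $\theta^n\omega$ are written $V_n$ and $\ell_n$.

We need a standard fact. If $\varphi>0$ is measurable and $\ln\varphi\circ\theta-\ln\varphi$ is bounded on one side by an integrable function, then this difference has mean zero and $\varphi$ is *tempered*, that is, $\ln\varphi(\theta^n\omega)=o(|n|)$. Indeed, the time averages of the difference tend to its mean almost everywhere and to zero in measure.

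Multiplying $V$ by a scalar, we may arrange that

$$0<\inf\ln M\le\sup\ln M<\infty,\qquad\int\ln M\,d\mu=\lambda .\tag{3}$$

To see this, first make $V$ volume preserving. Then $M^m=|\det Df|_E|$, so that $M\le L$ and the integral equals $\lambda$. Next divide $V$ by $g=\sum_{n\in\mathbb Z}M_ne^{-\lambda n-\lambda|n|/2}$. This replaces $M$ by $M\,g\circ\theta/g\in[e^{\lambda/2},e^{3\lambda/2}]$ and leaves the integral unchanged.

Now $\ln M_n=\lambda n+o(|n|)$. Since $\|V_1\|\le L\|V_0\|$ and $\|\ell_0\|\le L\|\ell_1\|$, both norms are tempered. The function $\varphi=\max\{1,\sup_{n\ge0}e^{-\lambda'n}\|\hat M_{n,0}|_F\|\}$ is finite by the uniform boundedness principle, and is tempered because $\varphi\le L\,\varphi\circ\theta$. Hence, for every $\eta>0$ and all integers $k\le n$,

$$\|\hat M_{n,k}-V_nA_nA_k^{-1}\ell_k\|\le Ce^{\lambda'(n-k)+\eta|k|},\qquad\|\hat M_{n,k}\|\le Ce^{(\lambda+\eta)(n-k)+\eta|k|}.\tag{4}$$

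In what follows, $\eta$ is taken as small as required. Constants may depend on $\eta$, $\omega$, and the initial state, but not on time or on $\varepsilon$.

*Departing solutions.* As in Pesin theory [16], introduce the norms $\|y\|_k=\sup_{j\ge0}e^{-(\lambda+\eta)j}\|\hat M_{k+j,k}y\|$. They satisfy

$$\|y\|\le\|y\|_k\le Ce^{\eta|k|}\|y\|,\qquad\|Df(x_k)y\|_{k+1}\le e^{\lambda+\eta}\|y\|_k .$$

Consider the ball about $x_k$ of radius $\rho_k=ce^{-\eta|k|/\alpha}$, with $c$ small. By the Hölder condition, $f$ is $e^{\lambda+2\eta}$-Lipschitz on this ball, from $\|\cdot\|_k$ to $\|\cdot\|_{k+1}$.

Call $y_k-f(y_{k-1})$ the *defect* of a sequence $y_k$. If two sequences lie in these balls for $j\le k<n$, iteration gives

$$\|y_n-y_n'\|\le C\sum_{k=j}^ne^{(\lambda+2\eta)(n-k)+\eta|k|}\Delta_k .\tag{5}$$

Here $\Delta_j=\|y_j-y'_j\|$, while $\Delta_k$ for $k>j$ is the norm of the difference of their defects. By induction, it suffices that one sequence stay within $\rho_k/2$ of $x_k$ and that the right-hand side of (5) be below half the radius at each step.

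For $s\in\mathbb R^m$, take the linear approximation $w_k(s)=x_k+V_kA_ks$. Its distance from $x_k$ is at most $C|s|e^{\lambda k+\eta|k|}$, and its defect is at most $C(|s|e^{\lambda k})^{1+\alpha}e^{2\eta|k|}$. If $5\eta<\alpha\lambda$, the sum in (5) is dominated by a geometric series. Uniformly in $j\le n$, we get

$$\|f^{n-j}(w_j)-w_n\|\le C(|s|e^{\lambda n})^{1+\alpha}e^{3\eta|n|},\qquad\text{provided}\quad|s|e^{\lambda n+3\eta|n|/\alpha}\le c' .\tag{6}$$

For small $c'$, the proviso guarantees the half-radius conditions at all $k\le n$.

By (5) again, $f^{n-j}(w_j)$ and $f^{n-j+1}(w_{j-1})$ differ by $O(e^{-(\alpha\lambda-5\eta)|j|})$ as $j\to-\infty$. Thus the limit

$$\Phi_n(\omega,s)=\lim_{j\to-\infty}f^{n-j}(w_j(s))\tag{7}$$

exists locally uniformly in $s$, first for large negative $n$ and then for all $n$. It inherits the bound (6). By (5), it is unchanged if $w_j$ is altered by $O(e^{-\lambda_1|j|})$ with $\lambda_1>\lambda$. This is a nonstationary version of the Poincaré linearizing function (compare Refs. [8,14]). The definition gives

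$$\Phi_{n+1}(\omega,s)=f(\Phi_n(\omega,s))=\Phi_n(\theta\omega,A(\omega)s).$$

So the $\Phi_n(\omega,s)$ form a family of exact solutions with a common remote past.

If such a solution enters $U$, let $\beta(\omega,s)$ be its label. We define the *partial expansion* of a set of patterns $\mathcal A\subset\mathcal B$ and the *pattern distribution* by

$$\lambda(\mathcal A)=\int d\mu(\omega)\int d\sigma(u)\int_{1/M(\omega)}^1\mathbf 1\{\beta(\omega,\rho u)\in\mathcal A\}\,\frac{d\rho}{\rho},\qquad p(\mathcal A)=\frac{\lambda(\mathcal A)}{\lambda}.\tag{8}$$

Here $\sigma$ is the uniform probability on the unit sphere of $\mathbb R^m$. For $m=1$ it gives the weight $1/2$ to each of $u=\pm1$. Only deterministic quantities enter (8).

We say that *capture holds* if $\Phi_n(\omega,s)$ enters $U$ for almost every $\omega$ and Lebesgue-almost every $s$. In that case (3) gives $\lambda(\mathcal B)=\lambda$, so that $p$ is normalized. It remains to show that noise selects this distribution.

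*Response to noise.* Let the initial state $z_0$ be any point of the stable set of $\omega$. By this we mean that $z_n=f^n(z_0)\in O$ and $\|z_n-x_n\|\le Ce^{-\gamma n}$ for $n\ge0$, with some $\gamma>0$. The perturbed motion is

$$y_0=z_0+\varepsilon\xi_0^\varepsilon,\qquad y_n=f(y_{n-1})+\varepsilon\xi_n^\varepsilon .\tag{9}$$

We assume that $\sup_{n,\varepsilon}\mathbb E\|\xi_n^\varepsilon\|^q<\infty$ for some $q\in(0,1]$, and that the joint laws of finitely many $\xi_n^\varepsilon$ converge, as $\varepsilon\to0$, to those of a sequence $\xi_n$. The noise may be correlated, state-dependent, and heavy-tailed.

The pattern is recorded at an integer time $t=t_\varepsilon$ such that $\liminf\lambda t_\varepsilon/\ln(1/\varepsilon)>1$ and $\varepsilon^qt_\varepsilon\to0$. Its actual distribution, assumed measurable in $\varepsilon$, is

$$p_\varepsilon(\mathcal A)=\mathbb P\{y_t\in U,\ b(y_t)\in\mathcal A\}.\tag{10}$$

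Integrals of a function $h$ against these distributions are written $p_\varepsilon(h)$ and $p(h)$.

The linear response is $r_0=\xi_0^\varepsilon$, $r_n=Df(z_{n-1})r_{n-1}+\xi_n^\varepsilon$. The variable $\Xi=\sum_ke^{-\lambda k/2}\|\xi_k^\varepsilon\|$ has a bounded moment of order $q$. For $\eta<\alpha\gamma$, all but finitely many $z_k$ lie within $\rho_k/4$ of $x_k$. The exceptional steps only change the constants, both here and in (5). Therefore $\|r_n\|\le C\,\Xi\,e^{(\lambda+2\eta)n}$.

Fix $\kappa>0$ with $2\kappa<\min\{\alpha\gamma,\alpha\lambda/2,\lambda-\lambda'\}$. Put $\zeta_0=r_0$ and

$$\zeta_n=\xi_n^\varepsilon+[Df(z_{n-1})-Df(x_{n-1})]\,r_{n-1}.$$

Then $r_n=\sum_{k\le n}\hat M_{n,k}\zeta_k$ and $\|\zeta_n\|\le C\,\Xi\,e^{(\lambda-2\kappa)n}$. Substituting the first bound (4) and summing the tail $k>n$, we obtain

$$\|r_n-V_nA_nZ^\varepsilon\|\le C\,\Xi\,e^{(\lambda-\kappa)n},\qquad Z^\varepsilon=\sum_{k\ge0}A_k^{-1}\ell_k\zeta_k .\tag{11}$$

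The tails of this series are small in probability, uniformly in $\varepsilon$. So $Z^\varepsilon$ converges in law to the same linear expression $Z$ in the limiting noise.

We call the noise *unbiased* if $Z\ne0$ almost surely and $Z/|Z|$ has the law $\sigma$. For $m=1$, this holds whenever $Z\neq0$ almost surely and the limiting noise is symmetric under $\xi\to-\xi$.

*Nonlinear stage.* Set $N=\lambda^{-1}\ln(1/\varepsilon)$ and $a_n=\varepsilon e^{\lambda n}$. Let $n_0,n_1,n_2$ be the integer parts of $N/2$, $(1-\delta)N$, $(1+\delta)N$. Here $\delta\in(0,1/2)$ is so small that $2\delta\ln L<\kappa/4$ and $n_2\le t_\varepsilon$ for small $\varepsilon$.

Write $Y_n\prec Y_n'$ if, for every $c>0$, the inequalities $Y_n\le\varepsilon^{-c}Y_n'$ hold simultaneously for the indicated $n$, with probability tending to one. Markov's inequality gives $\|\xi_n^\varepsilon\|\prec1$ for $n\le n_2$. Since $\eta$ is arbitrary, this notation absorbs all factors $e^{O(\eta)N}$. For $0\le n\le n_1$ we have $a_n\le\varepsilon^\delta$. Hence quantities $\prec a_n$ are smaller than $\rho_n/4$ with probability tending to one, which justifies the following uses of (5) and (6).

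First compare $y_n$ with $z_n+\varepsilon r_n$, where $\|\varepsilon r_n\|\prec a_n$. These sequences start at the same point, and their defects differ by $O(\|\varepsilon r_{n-1}\|^{1+\alpha})$. By (5),

$$\|y_n-z_n-\varepsilon r_n\|\prec a_n^{1+\alpha}\qquad(0\le n\le n_0).$$

Next put $\phi_n=\Phi_n(\omega,\varepsilon Z^\varepsilon)-x_n$. By (6),

$$\|\phi_n-\varepsilon V_nA_nZ^\varepsilon\|\prec a_n^{1+\alpha},\qquad\|\phi_n\|\prec a_n\qquad(0\le n\le n_1).$$

Together with (11), these estimates give $\|y_{n_0}-z_{n_0}-\phi_{n_0}\|\prec a_{n_0}e^{-\kappa N/2}$.

Now compare $y_n$ with $z_n+\phi_n$ for $n_0\le n\le n_1$. The defect of the first sequence is $\prec\varepsilon$. The defect of the second, at the step $n+1$, has the norm

$$\|f(x_n+\phi_n)-f(x_n)-f(z_n+\phi_n)+f(z_n)\|\le C\|z_n-x_n\|^\alpha\|\phi_n\|.$$

Both are $\prec a_ne^{-\kappa N/2}$. Hence (5) yields $\|y_n-z_n-\phi_n\|\prec a_ne^{-\kappa N/2}$ up to $n=n_1$. Also $\|z_{n_1}-x_{n_1}\|\le Ce^{-\kappa N/2}$. The remaining steps from $n_1$ to $n_2$ amplify errors by at most $L^{2\delta N+1}$. Consequently,

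$$\|y_{n_2}-\Phi_{n_2}(\omega,\varepsilon Z^\varepsilon)\|\prec e^{-\kappa N/4}.\tag{12}$$

The perturbed motion thus follows one of the solutions (7) until well after the departure time $N$.

*Averaging over scales.* Call a bounded measurable function $G(\omega,s)$ *invariant* if $G(\theta\omega,A(\omega)s)=G(\omega,s)$. For such a function, put

$$g(\omega,u)=\int_0^{\ln M(\omega)}G(\omega,e^{-\tau}u)\,d\tau,\qquad\langle G\rangle=\frac1\lambda\int g\,d\mu\,d\sigma .$$

The map $\hat\theta(\omega,u)=(\theta\omega,R(\omega)u)$ preserves $\mu\times\sigma$. Splitting the integral at the points $\ln M_k$ and using invariance, we find

$$\int_0^{\ln M_n}G(\omega,e^{-\tau}u)\,d\tau=\sum_{k=0}^{n-1}g(\hat\theta^k(\omega,u)).$$

By Birkhoff's theorem, $T^{-1}\int_0^TG(\omega,e^{-\tau}u)\,d\tau$ converges almost everywhere to a $\hat\theta$-invariant function $\bar G(\omega,u)$ with mean $\langle G\rangle$. The integral $\int\bar G\,d\sigma$ is $\theta$-invariant, so it equals $\langle G\rangle$ almost everywhere.

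Multiplying $u$ by a positive number only shifts $\tau$ and does not change the limit. In particular, (8) does not depend on the normalization of $V$. For an unbiased noise, dominated convergence gives

$$\lim_{T\to\infty}\frac1T\int_0^T\mathbb E\,G(\omega,e^{-\tau}Z)\,d\tau=\langle G\rangle .\tag{13}$$

The exceptional set of $\omega$ does not depend on the noise.

The label $\beta(\omega,s)$ can be discontinuous on a fractal set, so it cannot be substituted directly into (12). Instead, take a Lipschitz function $h:\mathcal B\to[0,1]$ and define

$$\tilde h(y)=h(b(y))\min\{1,{\rm dist}(y,\mathcal H\setminus U)/d_0\}$$

on $U$, with $\tilde h=0$ elsewhere. This function is Lipschitz, and $\tilde h\circ f\ge\tilde h$. The functions $H_n=\tilde h(\Phi_n)$ are continuous in $s$. They increase to the invariant function $H$ that equals $h(\beta(\omega,s))$ for captured solutions and zero otherwise. By (8), $\langle H\rangle=p(h)$.

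From (9) we have $\tilde h(y_t)\ge\tilde h(y_{n_2})-C\varepsilon\sum_{n\le t}\|\xi_n^\varepsilon\|$. The last term tends to zero in probability, since its moment of order $q$ is $O(\varepsilon^qt_\varepsilon)$. With (12), this gives

$$p_\varepsilon(h)\ge\mathbb E\,H_{n_2}(\omega,\varepsilon Z^\varepsilon)-o(1).$$

To pass to invariant functions, introduce

$$\nu(\omega,s)=\min\{n\in\mathbb Z:M_n|s|\ge1\},\qquad G_j(\omega,s)=\min_{|s'-s|\le|s|/j}H_{\nu(\omega,s)+j}(\omega,s').$$

Each $G_j$ is invariant, because $\nu(\theta\omega,As)=\nu(\omega,s)-1$ and $A$ is a similarity. By the continuity of $H_n$, the $G_j$ increase to $H$.

Along any sequence $\varepsilon\to0$, realize $Z^\varepsilon\to Z$ almost surely by the Skorokhod representation. Since $\nu(\omega,\varepsilon Z)=N+o(N)$, we eventually have $\nu+j\le n_2$ and $|Z^\varepsilon-Z|\le|Z|/j$. Therefore, for each fixed $j$,

$$p_\varepsilon(h)\ge\mathbb E\,G_j(\omega,\varepsilon Z)-o(1).\tag{14}$$

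Let $D_h(\tau)=p_\varepsilon(h)-\mathbb E H(\omega,\varepsilon Z)$, with $\varepsilon=e^{-\tau}$. By (13) and (14), the upper mean over $\tau$ of the negative part of $D_h$ is at most $\langle H-G_j\rangle$. Letting $j\to\infty$ shows that it vanishes. The same holds for $D_{1-h}$.

The sum $D_h+D_{1-h}$ is at most the probability that $\Phi_n(\omega,\varepsilon Z)$ never enters $U$. When capture holds, this probability has mean zero by (13). Hence

$$\lim_{T\to\infty}\frac1T\int_0^T|D_h(\tau)|\,d\tau=0 .\tag{15}$$

By (13) and (15), the mean of $p_\varepsilon(h)$ over $\tau$ is $p(h)$. Taking a countable dense family of functions $h$, we obtain this for all continuous $h$, on one set of $\omega$ of full measure.

*Dependence on the amplitude.* Let $S_\tau$ be the special flow over $\theta$ with the roof function $\ln M$. It translates the second coordinate on $\Omega\times\mathbb R$, where $(\omega,\tau)$ is identified with $(\theta\omega,\tau-\ln M(\omega))$. This *flow of scales* is ergodic for the probability measure $d\mu\,d\tau/\lambda$.

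For an invariant $G$, the angular mean $G^\circ(\omega,\tau)=\int G(\omega,e^{-\tau}u)\,d\sigma(u)$ is a function on this quotient, with mean $\langle G\rangle$. If the law of $Z$ is isotropic, then

$$\mathbb E\,G(\omega,e^{-\tau}Z)=\mathbb E\,G^\circ\big(S_\tau(\omega,-\ln|Z|)\big).$$

Suppose first that $\omega$ is itself random, with a density relative to $\mu$, and that $z_0$ and the noise depend measurably on $\omega$. If $Z$ has an isotropic density for each $\omega$, the point $(\omega,-\ln|Z|)$ has an absolutely continuous law. When $S_\tau$ is mixing, the ensemble average of the right-hand side of (14) therefore tends to $\langle G_j\rangle$. So the ensemble probability $\bar p_\varepsilon$ satisfies $\liminf\bar p_\varepsilon(h)\ge p(h)$. The same inequality for $1-h$ gives convergence.

Suppose instead that $\omega$ is fixed and $Z$ is a positive multiple of a standard Gaussian vector $Z_0$. Up to a shift of $\tau$, the function $\mathbb EH(\omega,e^{-\tau}Z)$ then equals $W(S_\tau(\omega,0))$, where $W=\mathbb E\,H^\circ\circ S_{-\ln|Z_0|}$. By (15) and Birkhoff's theorem, the mean square deviation of $p_\varepsilon(h)$ from $p(h)$ is the variance of $W$. Let $\varrho_h$ be the spectral measure of $H^\circ-p(h)$ under $S_\tau$. The spectral theorem expresses this variance as $\int|\mathbb E|Z_0|^{ik}|^2\varrho_h(dk)$, where $\mathbb E|Z_0|^{ik}=2^{ik/2}\Gamma(\frac{m+ik}2)/\Gamma(\frac m2)$.

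We have thus proved the following.

**Theorem.** *Let the largest Lyapunov exponent of the ergodic measure $\mu$ be positive and simple, or more generally conformal, and let capture hold. Let $p$ be the distribution (8), and let $h$ be any continuous real function on $\mathcal B$.*

*(a) For almost every $\omega$, every initial state in its stable set, and every unbiased noise in (9),*

$$\lim_{\varepsilon_0\to0}\frac1{\ln(1/\varepsilon_0)}\int_{\varepsilon_0}^1p_\varepsilon(h)\,\frac{d\varepsilon}\varepsilon=p(h).\tag{16}$$

*(b) If the flow of scales is mixing, $\omega$ has any density relative to $\mu$, and $Z$ has an isotropic density for each $\omega$, then the ensemble probabilities converge without averaging:*

$$\lim_{\varepsilon\to0}\bar p_\varepsilon(h)=p(h).\tag{17}$$

*(c) If $Z$ in (a) is an isotropic Gaussian vector, then the fluctuations are also independent of the noise:*

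$$\lim_{\varepsilon_0\to0}\frac1{\ln(1/\varepsilon_0)}\int_{\varepsilon_0}^1[p_\varepsilon(h)-p(h)]^2\,\frac{d\varepsilon}\varepsilon=\int\left|\frac{\Gamma(\frac{m+ik}2)}{\Gamma(\frac m2)}\right|^2\varrho_h(dk).\tag{18}$$

For finitely many patterns, the result reads $p(\beta)=\lambda(\beta)/\lambda$, with $\sum_\beta\lambda(\beta)=\lambda$. *The most probable pattern is given by the maximum of partial expansion.*

The average in (16) cannot be omitted in general. The Gamma function has no zeros, so (18) vanishes only when $H^\circ$ is constant. If $m=1$, $\mathcal B$ is finite, and $h$ is the indicator of a pattern $\beta$, then $H^\circ$ takes only the values $0,\frac12,1$. Thus, for Gaussian noise, $p_\varepsilon(\beta)$ has no limit whenever $p(\beta)\notin\{0,\frac12,1\}$.

The proof also gives two extensions. Without capture, the lower limit in (16) is still at least $p(h)$ for $h\ge0$. If $\hat\theta$ is ergodic, then $\bar G$ is constant, and (16) holds even for a biased noise, provided $Z\ne0$ and $Z/|Z|$ has a density relative to $\sigma$.

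## 3 Particular Cases

The following cases show how the assumptions are verified and how the distribution (8) is related to rule (1).

**A. Diffusion Processes.** Consider $dy=v(y)\,dt+\varepsilon\Sigma(y)\,dB_t$ in $\mathbb R^d$, where $B_t$ is a Wiener process. Let $v$ and $\Sigma$ be smooth with bounded derivatives, and let $\Sigma$ be bounded and invertible. Take for $f$ the time-one map of $v$, and define $\xi_n^\varepsilon$ by (9). Gronwall's inequality gives

$$\|\xi_n^\varepsilon\|\le C\sup_{n-1\le t\le n}\Big\|\int_{n-1}^t\Sigma(y)\,dB\Big\|,$$

so the moment condition holds with $q=1$. By the first-order small-noise expansion [17, Ch. 2], the limits $\xi_n$, $n\geq1$, are independent centred nondegenerate Gaussian vectors.

Hence $Z=\sum_k\psi_k\xi_k$ is a centred Gaussian vector, the matrices $\psi_k$ being deterministic. For a single kick $V_ks$ at the time $k$, the series (11) has $\zeta_k=V_ks$, while every later $\zeta_n$ carries the factor $e^{-\alpha\gamma n}$. This gives $A_k\psi_kV_k=1+O(e^{-\kappa k})$. So $\psi_k$ is onto for large $k$, and $Z$ is nondegenerate.

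For $m=1$, all the noise conditions of the theorem are therefore met, whatever $\Sigma$ is. If $X$ is an equilibrium and the two branches of its leading unstable curve reach stable equilibria, (8) gives each branch the weight $1/2$, in agreement with Ref. [5].

**B. Competing Laser Modes.** Two complex mode amplitudes, with intensities $I_i=|E_i|^2$, obey Lamb's equations [18]

$$\dot E_i=E_i(\gamma_i-g_{i1}I_1-g_{i2}I_2),\qquad i=1,2,$$

with positive coefficients. Let $\gamma_1=\gamma_2=1$, $c_1=g_{21}-g_{11}>0$, and $c_2=g_{12}-g_{22}>0$. Then both single-mode patterns are stable. The system starts at $X=\{0\}$ under isotropic white noise. The exponent $\lambda=1$ is conformal, with $m=4$.

Since

$$\frac d{dt}\ln\frac{I_1}{I_2}=2(c_1I_1-c_2I_2),$$

the cone $c_1I_1>c_2I_2$ is invariant. In it, $I_1/I_2$ increases to infinity, because $I_1+I_2$ stays away from zero in forward time. This cone is thus the basin of the first mode, and the opposite inequality describes the basin of the second. By (6), $\Phi_n(s)=e^ns+o(e^n)$ as $n\to-\infty$, so the same cones determine $\beta(s)$. On the unit sphere of $\mathbb C^2$, the variable $|s_1|^2$ is uniform on $[0,1]$. Equation (8) yields

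$$p(1)=\frac{c_1}{c_1+c_2}.$$

The contraction rates on the two patterns are $K_1=-2g_{21}/g_{11}$ and $K_2=-2g_{12}/g_{22}$. Choose $g_{11}=1$, $g_{21}=3$, $g_{22}=a$, and $g_{12}=2a$. Then $K_1=-6<K_2=-4$, and rule (1) gives the first mode a probability tending to one as $t\to\infty$. The true value is $2/(2+a)$, which can be arbitrarily small.

If $\gamma_2$ is raised slightly, the inequality $K_1<K_2$ persists. But now $m=2$ and the solutions (7) lie in the plane $E_1=0$, so that $p(1)=0$. Thus, on an open set of parameters, *the pattern of minimal local contraction has probability zero*.

**C. Chaotic Saddles.** Let $f$ be a $C^2$ diffeomorphism, and let $X$ be a horseshoe, that is, a transitive, locally maximal hyperbolic Cantor set. It may have any number of unstable directions, provided that one of them uniformly dominates the rest. Then $m=1$ for every $\mu$. Assume that every point outside the basins is attracted to $X$, and that $W^s(X)\cap W^u(X)=X$. We check that capture holds.

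The strong unstable curves are uniformly $C^2$, and $f^{-1}$ contracts them with bounded distortion. Take a point $y$ on the curve through $x_0$, and divide the signed arc length from $x_j$ to $f^j(y)$ by the signed length of $V_jA_j$. By the distortion estimate, this ratio converges as $j\to-\infty$ to a $C^1$ coordinate $s(y)$ on the curve, and $f^j(y)=w_j(s(y))+O(\|V_jA_j\|^2)$. The remark after (7) gives $y=\Phi_0(\omega,s(y))$.

The uncaptured points of the curve belong to $X$. Since $X$ is compact and contains no arc, every strong unstable arc of unit length centred on $X$ has a gap whose length is bounded below. Pulling such gaps back with bounded distortion shows that $X$ has no Lebesgue density point on the curve. Capture follows, and (16) and (18) hold for every ergodic $\mu$.

Let now $\mu$ be the Gibbs measure of a Hölder potential. The function $\ln M$ can be chosen Hölder. A special flow with a Hölder roof over such a measure is mixing, unless the roof is cohomologous to a function with values in a discrete subgroup of $\mathbb R$ [19,20]. Hence *the limit (17) exists as soon as two periodic orbits in $X$ have leading multipliers whose moduli have incommensurable logarithms*.

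The distribution (8) also has a geometric meaning for any system in $\mathbb R^d$ with $m=1$, capture, and finitely many patterns. Take $z_0=x_0$, let $\xi_0$ be uniform in the unit ball, and set $\xi_n=0$ for $n\ge1$. Then $p_\varepsilon(\beta)$ is at most the fraction of the $\varepsilon$-ball about $x_0$ occupied by the basin of $\beta$. These fractions sum to at most one, so (16) shows that their logarithmic averages equal $p(\beta)$. Basins therefore possess order-two densities, in the sense of Ref. [13], at $\mu$-typical points. The map need not be conformal or uniformly hyperbolic.

**D. Julia Sets.** Let $f$ be a rational map of the sphere, of degree at least two, whose Julia set $X$ has zero area and whose Fatou set consists of attracting basins. Every ergodic measure on $X$ with $\lambda>0$ satisfies (2), with $m=2$ and complex-linear $V$.

Project $w_j(s)$ stereographically from the tangent plane at $x_j$ onto the sphere. This alters it by $O(\|V_jA_js\|^2)$ and does not affect the limit (7). So $\Phi_0(\omega,\cdot)$ is a locally uniform limit of rational functions, and it is nonconstant by (6). The preimage of $X$ under a nonconstant meromorphic function has zero area. Thus capture holds, and the theorem applies even when $X$ contains critical points.

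**E. Periodic-Orbit Expansion.** Suppose, in addition, that the map in case D is hyperbolic, and measure $M$ in a smooth expanding conformal metric. By the Koebe distortion theorem, the limit (7) exists for every $\omega$ and is jointly continuous in local frames (compare Ref. [14]).

For each pattern, the integral over $u$ and $\rho$ in (8) is lower semicontinuous in $\omega$, because the basin is open. These finitely many integrals sum to the continuous function $\ln M$. Each of them is therefore continuous, and the ratio (8) depends continuously on the invariant measure.

Let $\mu$ be the natural measure of the repeller, that is, the Gibbs measure of $-\ln|\det Df|$. It is the weak limit of the measures on the points of period $n$ in $X$, with weights proportional to $|\det Df^n|^{-1}$ [21]. Being ergodic, $\mu$ is an extreme invariant measure. So these weights concentrate on orbits whose own invariant measures are close to $\mu$. If $p_x$ denotes the distribution (8) for the orbit of $x$, continuity gives

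$$p(\beta)=\lim_{n\to\infty}\frac{\sum_{x=f^n(x)\in X}p_x(\beta)\,|\det Df^n(x)|^{-1}}{\sum_{x=f^n(x)\in X}|\det Df^n(x)|^{-1}}.$$

The inverse determinant is the discrete-time form of the weight (1). That weight does enter the pattern distribution, but it is attached to the periodic orbits of the boundary and not to the patterns.

**F. Nonconformal Degeneracy.** Condition (2) cannot simply be dropped. For an angle $\vartheta$ and $w=(w^{(1)},w^{(2)})\in\mathbb R^2$, set

$$f(\vartheta,w)=\Big(2\vartheta,\ \Pi\big(e^{3+\chi(|w|)\cos\vartheta}\,w^{(1)},\ e^{3-\chi(|w|)\cos\vartheta}\,w^{(2)}\big)\Big).$$

Here $\Pi$ is the radial retraction onto the disc of radius 3, while $\chi$ equals 1 on $[0,1]$, vanishes on $[2,\infty)$, and is linear in between. Take $X=\{w=0\}$ with the uniform measure, $U=\{|w|>2\}$, and $b=w/|w|$. The exponent $\lambda=3$ is double, and every $w\ne0$ is captured.

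Perturb only the initial value, $w_0=e^{-\tau}\xi$, with $\xi$ uniform on the unit circle. The first time $n$ at which $|w_n|>1$ lies between $\tau/4$ and $\tau/2+1$. The direction of $w$ is frozen one step later, with

$$\ln|w^{(1)}/w^{(2)}|=\ln|\xi^{(1)}/\xi^{(2)}|+2Q_n+O(1),\qquad Q_n=\sum_{k=0}^{n-1}\cos2^k\vartheta .$$

The lacunary sums $Q_n$ obey Strassen's functional law of the iterated logarithm [22]. In particular, for almost every $\vartheta$, the functions $t\mapsto Q_{\lfloor Tt\rfloor}/\sqrt{T\ln\ln T}$ on $[0,1]$ have both $t$ and $-t$ among their uniform limit points. Along the corresponding sequences of $T=\ln(1/\varepsilon_0)$, the average in (16) concentrates on the horizontal and on the vertical directions, respectively. It therefore has no limit.

In conclusion, the probabilities of patterns arising from an unstable, possibly chaotic, motion have been derived from the dynamics. For a simple or conformal leading exponent, and under the capture condition, they are given by the shares (8) of that exponent. They depend on the preparation only through the ergodic measure describing the boundary motion, and they are the same for all unbiased noises. The result concerns the pattern that is formed first, before any rare noise-induced transitions between patterns occur. In this regime the ordering principle is the *maximum of partial expansion*.
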